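\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Class[1]{\mathrm{#1}}
\newcommand\Lang[1]{\textnormal{\textsc{#1}}}
\newcommand\PLang[1]{p_{\mathrm{strings}}\text{-}\Lang{#1}}
\newcommand\op[1]{\mathsf{#1}}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\scs}{scs}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\score}{score}

\title{Completeness Results for Subsequence Problems\\ over the Binary Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The longest common subsequence problem, parameterized by the number
  of strings, was shown by Stockhusen and Tantau to be complete for
  the time--space class now called XNLP. Their alphabet grows with the
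  input; for fixed alphabets the known lower bound is W[1]-hardness.
  We prove that the problem is XNLP-complete over two letters, and
  that the same holds for the shortest common supersequence problem.
  Both results follow from a simulation of nondeterministic
  computations with $S$ bits of memory by $k+2$ binary strings whose
  length is $2^{S/k}$ up to a polynomial factor. The simulation also
  shows that both problems are NL-complete for three binary strings,
  and that the optimality of dynamic programming for them, up to a
  factor $1-o(1)$ in the exponent, is equivalent to the primal
  pathwidth SETH. The underlying construction further yields an exact
  alphabet reduction of polynomial length that encodes each string
  separately.
\end{abstract}

\section{Introduction}

A longest common subsequence of $k$ strings of length~$N$ can be found
by filling a table with about $N^k$ entries. A nondeterministic machine
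does not need the table: it guesses the subsequence and stores one
pointer per string. Stockhusen and Tantau~\cite{ST}, see
also~\cite{EST}, proved that this simple algorithm places the problem
in the right class. Parameterized by~$k$, the longest common
subsequence problem (\Lang{lcs}) is complete for
$\Class N[f\operatorname{poly},f\log]$, which has since been renamed
$\Class{XNLP}$~\cite{BGNS}. Their reduction uses a separate letter for
each combination of a transition, a time step, and a cell of a
cellular automaton. The strings compared in practice, such as texts or
\textsc{dna} sequences, have a fixed alphabet. For this case the best
classification we are aware of is Pietrzak's $\Class W[1]$-hardness
result from 2003~\cite{Pietrzak}, which leaves room for the problem to
lie on any level of the W-hierarchy.

\paragraph{Our Contributions.}

We show that \Lang{lcs} is $\Class{XNLP}$-complete over the
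\emph{binary} alphabet, and so is the shortest common supersequence
problem \Lang{scs} (Theorem~\ref{thm-xnlp}). Both problems are trivial
over one letter, so this classifies them for every alphabet size.

The reduction is also economical in the number of strings. For every
$k\ge1$, it turns a nondeterministic program with $S$ bits of memory
into $k+2$ binary strings of length $2^{S/k}$ times a polynomial in $k$
and the program size (Theorem~\ref{thm-sim}). Hence both problems are
$\Class{NL}$-complete for three binary strings (Theorem~\ref{thm-nl}).
Moreover, the best possible exponent of the running time is
$(\theta+o(1))k$ for one and the same constant~$\theta$, whether we
consider \Lang{lcs} or \Lang{scs} and whether the alphabet is binary or
unbounded (Theorem~\ref{thm-exp}). Lampis's primal pathwidth
SETH~\cite{Lampis} is exactly the statement $\theta=1$. Under this
hypothesis, no algorithm handles $k\ge3$ binary strings in time
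$O(N^{k-2-\varepsilon})$, and the number of strings in our reduction is
within two of the optimum.

Finally, we encode $k\ge2$ strings over any alphabet as $k$ binary
strings of polynomial length such that the length of a longest common
subsequence changes only by a known additive term
(Theorem~\ref{thm-alphabet}). Each string is encoded without looking
at the others. For $k=2$, Bhattacharya, Dey, Goldenberg, and
Kouck\'y~\cite{BDGK} gave an exact encoding of length $n^{O(\log n)}$
and asked whether this length can be reduced.

\paragraph{Related Work.}

For an unbounded number of binary strings, \Lang{lcs} and \Lang{scs} are
$\Class{NP}$-complete~\cite{Maier,RU}. Parameterized by the number of
strings, \Lang{lcs} is $\Class W[t]$-hard for all~$t$~\cite{BDFW}, also
when the alphabet size is a second parameter~\cite{BDFHW}.
Guillemot~\cite{Guillemot} related it to space-bounded computations
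under fpt-reductions. Pietrzak's result for fixed alphabets covers
both \Lang{lcs} and \Lang{scs}. The fine-grained reductions to the
$k$-string problem from orthogonal vectors~\cite{ABW} and from
branching programs~\cite{AHWW} reach the exponent~$k$, but their
alphabets grow with~$k$ and they do not give $\Class{XNLP}$-hardness.
Pilipczuk and Wrochna~\cite{PW} connected \Lang{lcs} and time--space
classes to pathwidth. Lampis~\cite{Lampis} proved equivalences like our
Theorem~\ref{thm-exp} for list coloring, automata intersection, and
independent set reconfiguration. His hypothesis has so far survived
the recently announced refutation of SETH, see~\cite{pwETH}.

Three ingredients of our proofs come from earlier work. Our counter
programs are a variant of the nondecreasing counter machines of
Bodlaender, Groenland, Nederlof, and Swennenhuis~\cite{BGNS}. Storing
such a counter as the offset between two binary strings is the method
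by which Bodlaender and Mallem~\cite{BM}, adapting a reduction of van
Bevern et al., show that the binary shuffle product problem is
$\Class{XNLP}$-complete. Simulating letter weights by repetition is
standard, see~\cite{ABW}. What we add is a ``lock'' that holds an offset
fixed, for subsequences and supersequences alike, using a number of
letters that is only linear in the range of the counter.

\paragraph{Organisation of This Paper.}

Section~\ref{sec-programs} fixes the terminology and translates
machines into counter programs. Section~\ref{sec-strings} translates
counter programs into binary strings. Section~\ref{sec-complete}
derives the results listed above.

\section{Time--Space Classes and Programs}
\label{sec-programs}

We use the framework of~\cite{ST}. A parameterized problem $(Q,\kappa)$
lies in $\Class{XNLP}$ if, for some computable~$f$, a nondeterministic
Turing machine accepts $Q$ in time $f(\kappa(x))\,|x|^{O(1)}$ and,
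simultaneously, space $f(\kappa(x))\cdot O(\log|x|)$. Hardness for this
class refers to \emph{para-L-reductions}. These are many-one reductions
that run in space $f(\kappa(x))+O(\log|x|)$ and produce a parameter of at
most $f(\kappa(x))$, again for some computable~$f$.

For a list $\mathcal S$ of strings, let $\lcs(\mathcal S)$ be the maximum
length of a common subsequence and $\scs(\mathcal S)$ the minimum length
of a common supersequence. Given $\mathcal S$ and a number~$\ell$, the
problem \Lang{lcs} asks whether $\lcs(\mathcal S)\ge\ell$, and \Lang{scs}
asks whether $\scs(\mathcal S)\le\ell$. The prefix ``\Lang{binary}''
restricts the alphabet to $\{a,b\}$, and the prefix
``$p_{\mathrm{strings}}$'' makes the number of strings the parameter.
We write $[u,v]$ for the set of integers from $u$ to~$v$ and compare
vectors componentwise. Explicit running times refer to random access
machines.

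\subsection{Boolean Programs}

To count memory exactly, we use the following model.

\begin{definition}
  A \emph{Boolean program} has $S\ge1$ Boolean variables and a sequence
  of $T$ instructions, which are executed once, in order. The
  instruction $\op{guess}(v)$ gives the variable $v$ an arbitrary new
  value. The instruction $\op{assert}(C)$ requires that the clause~$C$,
  a disjunction of literals, is currently true. The program is
  \emph{satisfiable} if some initial values and guesses meet all
  requirements.
\end{definition}

This is a normal form for satisfiability with a given path
decomposition of the primal graph. Renaming a variable at each guess
turns a program into a \textsc{cnf} formula with a path decomposition
of width $S-1$. Splitting long clauses into 3-clauses in the usual way
increases the width by at most two. Conversely, a program with $S$
variables can sweep through a decomposition of width $S-1$, reusing the
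storage of the variables that have left the bag. Both translations take
polynomial time.

\begin{lemma}\label{lem-boolean}\leavevmode
  \begin{enumerate}
  \item Fix a nondeterministic Turing machine with an input tape and one
    binary work tape. From $(x,1^s,1^t)$ one can compute in logarithmic
    space a Boolean program with $s+O(\log(|x|+s))$ variables that is
    satisfiable if, and only if, the machine accepts $x$ within $t$
    steps and $s$ cells.
  \item From an instance of \Lang{lcs} or \Lang{scs} with $k$ strings of
    length at most $N\ge2$ one can compute in polynomial time an
    equivalent Boolean program with
    $k\lceil\log_2(N+1)\rceil+O(\log(kN))$ variables.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A program can update $d$ of its variables according to any relation
  between old and new values. It guesses $d$ scratch variables, asserts
  the relation by one clause per forbidden assignment, guesses the $d$
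  original variables, and asserts that they equal the scratch
  variables. Such a \emph{local update} takes $O(4^d)$ instructions, and
  all local updates can share their scratch variables. We use
  $d=O(\log(|x|+s))$ for the first statement and $d=O(\log(kN))$ for the
  second.

  For the first statement, store the $s$ tape cells, the state, both head
  positions, and a flag. Assert that they hold the initial
  configuration. To simulate a step, clear the flag and perform the
  following local update for $j=1,\dots,s$: if the flag is clear, the
  state is not accepting, and the work head is on cell~$j$, then execute
  a transition that stays within the $s$ cells and set the flag;
  otherwise change nothing. The input $x$ is hard-wired into the
  relation. After $t$ steps, assert that the state is accepting.

  For the second statement we may assume $\ell\le kN$. Store one pointer
  per string, initially zero, and one letter, named by one of its
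  positions in the input. Repeat $\ell$ times: guess the letter and
  perform a local update for each pointer. For \Lang{lcs}, the pointer
  must move to a later occurrence of the letter. For \Lang{scs}, it
  advances by one if the next letter of its string is the guessed one
  and stays put otherwise; at the end we assert that all strings have
  been read completely.
\end{proof}

\subsection{Counter Programs}

An embedding of one string into another can skip letters, but it cannot
undo a skip. The memory that strings offer therefore consists of
counters that never decrease.

\begin{definition}
  A \emph{counter program} $\Pi$ has $r\ge1$ counters $x_1,\dots,x_r$ with
  values in $[0,M]$, where $M\ge1$ is the \emph{range}, and a sequence of
  instructions. A \emph{run} starts with arbitrary values and executes
  the instructions once, in order.
  \begin{enumerate}
  \item The instruction $\op{inc}(i)$ replaces $x_i$ by any value in
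    $[x_i,M]$.
  \item The instruction $\op{test}(B_1,\dots,B_r)$, with sets
    $B_i\subseteq[0,M]$ given as bit vectors, scores one point if
    $x_i\in B_i$ for all~$i$. The run continues in either case. A test
    may be marked as \emph{disabled}, and then it never scores.
  \end{enumerate}
  The \emph{value} $\val(\Pi)$ is the maximum number of points of a run.
\end{definition}

Disabled tests will be needed only for Theorem~\ref{thm-alphabet}.

\begin{lemma}\label{lem-counter}
  For every Boolean program with $S$ variables and $T$ instructions and
  every $k\ge1$, there are a number $p$ and a counter program $\Pi$ with
  $k+1$ counters, range $2^{\lceil S/k\rceil}(T+1)$, and $O(T(S+k))$
  instructions such that the Boolean program is satisfiable if, and only
  if, $\val(\Pi)\ge p$. Both can be computed in time
  $2^{S/k}(S+T+k)^{O(1)}$ and space $O(S/k+\log(S+T+k))$.
\end{lemma}

\begin{proof}
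  Let $m=\lceil S/k\rceil$. We store the variables in the $m$ least
  significant bits of $x_1,\dots,x_k$ and use $x_{k+1}$ as a buffer. All
  tests of $\Pi$ come in \emph{groups} of consecutive, mutually exclusive
  tests. Let $p$ be the number of groups. A run scores $p$ points exactly
  if it scores in every group, so each group acts as an assertion.

  To translate $\op{assert}(C)$, let $F_i$ be the set of values of $x_i$
  for which no literal of $C$ stored in $x_i$ is true. We use a group of
  $k$ tests, the $j$th of which requires $x_i\in F_i$ for all $i<j$ and
  $x_j\notin F_j$. This group scores exactly if $C$ is true.

  A group of two tests can assert that $x_i$ and $x_{k+1}$ agree in a
  given bit. To translate a guess of bit $h$ of~$x_i$, we execute
  $\op{inc}(k+1)$, assert agreement in each of the $m$ low bits
  except~$h$, execute $\op{inc}(i)$, and assert the same agreements again.
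  If all these groups score, no variable other than the guessed one has
  changed. Conversely, either outcome of the guess can be realized with
  increments below~$2^m$. We may start with values below $2^m$, and each
  counter is incremented at most $T$ times, so the range suffices.

  Each entry of each bit vector is obtained by inspecting the bits of
  its index and at most one clause. This gives the resource bounds.
\end{proof}

\section{From Counter Programs to Binary Strings}
\label{sec-strings}

We begin by making the letter $a$ more valuable than~$b$. For an integer
$W\ge1$, let $\varphi$ replace each $a$ in a string by~$a^W$, and call
$|\varphi(w)|$ the \emph{weight} of~$w$.

\begin{lemma}\label{lem-weight}
  For binary strings $s_0,\dots,s_r$, the maximum weight of a common
  subsequence is $\lcs(\varphi(s_0),\dots,\varphi(s_r))$, and the minimum
  weight of a common supersequence is
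  $\scs(\varphi(s_0),\dots,\varphi(s_r))$.
\end{lemma}

\begin{proof}
  Applying $\varphi$ to a common subsequence or supersequence gives one
  inequality in each case. For the other, consider a string $w$ and
  number its $a$'s from left to right. For $\rho\in[0,W-1]$, let $w_\rho$
  consist of all $b$'s of $w$ and of those $a$'s whose number is
  congruent to $\rho$ modulo~$W$. The average weight of the $w_\rho$
  is~$|w|$.

  If $w$ is a subsequence of $\varphi(s_i)$, then the letters mapped into
  any one factor $\varphi(a)$ are at most $W$ consecutively numbered
  $a$'s. At most one of them remains in~$w_\rho$, so $w_\rho$ is a
  subsequence of~$s_i$. If $w$ is a supersequence of $\varphi(s_i)$, then
  the leftmost embedding maps each factor $\varphi(a)$ to $W$
  consecutively numbered $a$'s. One of them remains, so $w_\rho$ is a
  supersequence of~$s_i$. Now choose the heaviest or the lightest
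  $w_\rho$, respectively.
\end{proof}

The next theorem is the core of the paper. For the applications it
matters that there is only one string more than there are counters, and
that the length is linear in~$M$.

\begin{theorem}\label{thm-strings}
  From a counter program $\Pi$ with $r$ counters, range~$M$, and $T$
  instructions one can compute numbers $c,c'$ and two lists
  $\mathcal S,\mathcal T$, each consisting of $r+1$ binary strings of
  length $O(M(T+r)^4)$, such that
  \[
    \lcs(\mathcal S)=c+\val(\Pi)
    \qquad\text{and}\qquad
    \scs(\mathcal T)=c'-\val(\Pi).
  \]
  The computation takes logarithmic space and time
  $M(T+r+\log M)^{O(1)}$.
\end{theorem}

\begin{proof}
  \emph{The basic idea.}
  One string serves as a clock. The value of counter $i$ is the offset,
  measured in $a$'s, between string $i$ and the clock. The $b$'s reward
  good offsets. An alignment can deviate from a run in two ways. First,
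  an offset may grow where the program has no increment. We prevent this
  by paying a reward proportional to $x_i$ at the start of a stretch
  without increments and a reward proportional to $M-x_i$ at its end. The
  total does not depend on $x_i$ if the counter stays fixed, and it drops
  if the counter grows. Second, the clock may slip, which lowers all
  offsets. We show that each slip gains a bounded amount per gadget,
  independently of~$M$, so a small weight $W$ makes slips unprofitable.

  \medskip\emph{Blocks and locks.}
  Let $\lambda=T+1$. We turn $\Pi$ into a sequence of \emph{blocks}. It
  starts with $\lambda$ blocks $\op{up}(i)$ for each counter~$i$. Then
  each test of $\Pi$ becomes one block, and each instruction
  $\op{inc}(i)$ becomes $\lambda$ blocks $\op{down}(i)$ followed by
  $\lambda$ blocks $\op{up}(i)$. The sequence ends with $\lambda$ blocks
  $\op{down}(i)$ for each counter~$i$. The number of blocks is
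  $G\le T+2\lambda(T+r)$.

  A \emph{lock} of counter $i$ consists of a series of $\lambda$ blocks
  $\op{up}(i)$ and the next series of $\lambda$ blocks $\op{down}(i)$.
  Every test lies between the two halves of exactly one lock of each
  counter. Let $K$ be $\lambda M$ times the number of locks.

  With block $g\in[1,G]$ we associate sets of integers $U_g$ and
  $A_{g,1},\dots,A_{g,r}$:
  \begin{enumerate}
  \item For $\op{up}(i)$, let $U_g=[1-M,0]$, $A_{g,i}=\{v\mid v>0\}$, and
    $A_{g,j}=\mathbb Z$ for $j\ne i$.
  \item For $\op{down}(i)$, let $U_g=[1-M,0]$, $A_{g,i}=\{v\mid v\le0\}$,
    and $A_{g,j}=\mathbb Z$ for $j\ne i$.
  \item For $\op{test}(B_1,\dots,B_r)$, let $A_{g,j}=B_j$ for all~$j$. Let
    $U_g=\emptyset$ if the test is disabled and $U_g=\{0\}$ otherwise.
  \end{enumerate}
  For $x\in[0,M]^r$, call $u\in U_g$ a \emph{hit of $x$ in block $g$} if
  $u+x_j\in A_{g,j}$ for all~$j$, and let $\score_g(x)$ be the number of
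  hits. This number is $x_i$ for $\op{up}(i)$, it is $M-x_i$ for
  $\op{down}(i)$, and for a test it is the number of points scored.

  Take an optimal run, and let each increment happen between the
  $\op{down}$ blocks and the $\op{up}$ blocks of its instruction. Each
  lock then contributes exactly $\lambda M$. We obtain vectors
  $x^1\le\dots\le x^G$ in $[0,M]^r$ with
  \begin{equation}\label{eq-run}
    \sum_{g=1}^G\score_g(x^g)=K+\val(\Pi).
  \end{equation}
  The following claim is a converse that tolerates $e$ slips of the clock.

  \begin{claim}
    Let $e\ge0$ be an integer, let $y^0\le\dots\le y^G$ be vectors in
    $[0,M+e]^r$, and let $\sigma_1,\dots,\sigma_G$ be numbers with the
    following properties.
    \begin{enumerate}
    \item[\textup{(a)}] If block $g$ is $\op{up}(i)$, then
      $\sigma_g\le y_i^g+2e$.
    \item[\textup{(b)}] If block $g$ is $\op{down}(i)$, then
      $\sigma_g\le M-y_i^{g-1}+2e$.
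    \item[\textup{(c)}] If block $g$ is a test, then $\sigma_g\le1$. If,
      in addition, $e=0$ and $y^{g-1}=y^g$, then
      $\sigma_g\le\score_g(y^g)$.
    \end{enumerate}
    Then $\sum_g\sigma_g\le K+\val(\Pi)+2Ge$.
  \end{claim}

  \begin{proof}[Proof of the claim]
    Consider a lock of counter $i$ whose last $\op{up}$ block is $g$ and
    whose first $\op{down}$ block is~$h$. Its \emph{drift} is
    $\Delta=y_i^{h-1}-y_i^g\ge0$. By (a), (b), and monotonicity, its
    $2\lambda$ blocks contribute at most
    $\lambda(M-\Delta)+2\lambda\cdot2e$.

    If $e\ge1$, each test contributes at most $1\le2e$, so the sum is at
    most $K+2Ge$. If $e=0$ and some lock has positive drift, the sum is
    at most $K-\lambda+T<K$. In the remaining case, $e=0$ and each lock
    has a single value $y_i^g=\dots=y_i^{h-1}\in[0,M]$. The values of
    successive locks of a counter do not decrease, so they define a run
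    of~$\Pi$. At every test block~$j$, the counters of this run equal
    $y^{j-1}=y^j$. By (c), the tests contribute at most $\val(\Pi)$, while
    the locks contribute at most~$K$.
  \end{proof}

  \emph{Construction of the strings.}
  Our strings are concatenations of \emph{cells}, numbered from~$1$. A
  cell is either \emph{empty}, meaning the word~$a$, or \emph{full},
  meaning the word~$ab$. Set
  \[
    W=2G,\qquad D=8M(G+1),\qquad m_g=8Mg\quad\text{for }g\in[0,G].
  \]
  The \emph{window} of block $g$ is $[m_g-2M,m_g+2M]$. In the following
  definitions, $g$ ranges over $[1,G]$ and $i$ over $[1,r]$.
  \begin{enumerate}
  \item The string $s_0$ has $D$ cells. Its full cells are the cells
    $m_g+u$ with $u\in U_g$.
  \item The string $s_i$ has $D+M$ cells. Its full cells are the cells
    $m_g+v$ with $|v|\le2M$ and $v\in A_{g,i}$.
  \item The string $t_0$ has $D$ cells. Its \emph{empty} cells are the
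    cells $m_g-u$ with $u\in U_g$. We call these numbers the
    \emph{holes} of block~$g$.
  \item The string $t_i$ has $D-M$ cells. Its full cells are the cells
    $m_g-v$ with $|v|\le2M$ and $v\notin A_{g,i}$.
  \end{enumerate}
  We output $\mathcal S=(\varphi(s_0),\dots,\varphi(s_r))$ and
  $\mathcal T=(\varphi(t_0),\dots,\varphi(t_r))$ together with
  \[
    c=WD+K\qquad\text{and}\qquad c'=WD+D-K.
  \]
  The strings have length $O(MG^2)=O(M(T+r)^4)$. They can be written cell
  by cell within the stated resource bounds. By Lemma~\ref{lem-weight}, it
  remains to determine the optimal weights for $s_0,\dots,s_r$ and for
  $t_0,\dots,t_r$.

  For a cell number~$p$, let $x(p)=x^g$ for the least $g\in[1,G]$ with
  $p\le m_g+4M$, and let $x(p)=x^G$ if there is no such~$g$. Then $x(p)$
  equals $x^g$ on the window of block~$g$, and each map
  $p\mapsto p+x_i(p)$ is strictly increasing.

  \medskip\emph{Correctness for subsequences: First direction.}
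  Let $w$ have $D$ cells, of which exactly the cells $m_g+u$ are full for
  which $u$ is a hit of $x^g$ in block~$g$. It is a subsequence of~$s_0$.
  Mapping cell $p$ to cell $p+x_i(p)$ embeds $w$ into~$s_i$, since by the
  definition of a hit, full cells go to full cells. By~\eqref{eq-run},
  the weight of $w$ is $c+\val(\Pi)$.

  \medskip\emph{Correctness for subsequences: Second direction.}
  Let $w$ be any common subsequence of $s_0,\dots,s_r$, and fix
  embeddings. Let $D-e$ be the number of $a$'s in~$w$, so $e\ge0$. The
  string $s_0$ has at most $GM$ letters~$b$. If $e\ge M$, the weight of $w$
  is thus at most $WD-WM+GM\le c$. So assume $e<M$.

  For a position $z$ of $w$ and $i\in[0,r]$, let $p_i(z)$ be the number of
  the cell of $s_i$ that contains the image of~$z$. Let $y_i(z)$ be the
  number of unused $a$'s of $s_i$ to the left of this image. These
  functions are nondecreasing in~$z$, with $y_0(z)\in[0,e]$ and
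  $y_i(z)\in[0,M+e]$ for $i\ge1$. For every~$i$, the difference
  $p_i(z)-y_i(z)$ is the number of $a$'s of $w$ up to and including~$z$.
  Hence
  \begin{equation}\label{eq-sub}
    p_i(z)=p_0(z)+y_i(z)-y_0(z).
  \end{equation}
  Write $y(z)=(y_1(z),\dots,y_r(z))$. For $g\in[0,G]$, let $y^g=y(z)$ for
  the last position $z$ with $p_0(z)\le m_g+4M$, and let $y^g=0$ if there
  is none. Then $y^0\le\dots\le y^G$ and, for $g\ge1$,
  \begin{equation}\label{eq-zone}
    y^{g-1}\le y(z)\le y^g
    \qquad\text{whenever } m_g-4M<p_0(z)\le m_g+4M.
  \end{equation}

  Let $\sigma_g$ be the number of $b$'s of $w$ whose image in $s_0$ lies
  in the window of block~$g$. Such a letter, at position~$z$, has
  $p_0(z)=m_g+u$ with $u\in U_g$, and different letters have
  different~$u$. By~\eqref{eq-sub} and $e<M$, the cell $p_i(z)$ lies in the
  same window. This cell is full, so
  \[
    u+y_i(z)-y_0(z)\in A_{g,i}\qquad\text{for all }i\in[1,r].
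  \]
  We combine this with~\eqref{eq-zone}. For $\op{up}(i)$ we get
  $-y_i^g<u\le0$, so $\sigma_g\le y_i^g$. For $\op{down}(i)$ we get
  $-M<u\le e-y_i^{g-1}$, so $\sigma_g\le M-y_i^{g-1}+e$. For a test we
  have $\sigma_g\le|U_g|\le1$; and if $e=0$ and $y^{g-1}=y^g$, then $u$ is
  a hit of~$y^g$. The claim therefore applies, and the weight of $w$ is
  \[
    W(D-e)+\sum_g\sigma_g\le WD-We+K+\val(\Pi)+2Ge=c+\val(\Pi).
  \]

  \emph{Correctness for supersequences: First direction.}
  Let $w$ have $D$ cells, of which exactly the cells $m_g-u$ are empty for
  which $u$ is a hit of $x^g$ in block~$g$. It is a supersequence of~$t_0$
  and has weight $c'-\val(\Pi)$ by~\eqref{eq-run}. To embed~$t_i$, map its
  cell $q$ to cell $q+x_i(q)$ of~$w$. A full cell $m_g-v$ goes to cell
  $m_g-u$ with $u=v-x_i^g$. This cell lies in $[m_g-2M,m_g+3M]$, so it is
  not a hole of another block. Since $u+x_i^g=v\notin A_{g,i}$, the number
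  $u$ is not a hit. Thus the cell is full in~$w$, as required.

  \medskip\emph{Correctness for supersequences: Second direction.}
  Let $w$ be any common supersequence of $t_0,\dots,t_r$, and fix
  embeddings. Let $D+e$ be the number of $a$'s in~$w$, so $e\ge0$. The
  string $t_0$ has $D-\sum_g|U_g|\ge D-GM$ letters~$b$. If $e\ge M$, the
  weight of $w$ is thus at least $WD+WM+D-GM\ge c'$. So assume $e<M$.

  For a position $z$ of~$w$, consider the $a$'s of $w$ up to and
  including~$z$. Let $p_i(z)$ be the number of those that lie in the image
  of~$t_i$, and let $y_i(z)$ be the number of the others. Again these
  functions are nondecreasing, with $y_0(z)\in[0,e]$ and
  $y_i(z)\in[0,M+e]$ for $i\ge1$. Define $y^0,\dots,y^G$ from them as
  before, so that \eqref{eq-zone} holds.

  Say that a $b$ at position $z$ is \emph{charged to block $g$} if
  $p_0(z)$ is a hole of block~$g$. Let $\sigma_g$ be $|U_g|$ minus the
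  number of letters charged to~$g$. No letter is charged to two blocks,
  and no charged letter lies in the image of~$t_0$. Hence $w$ contains at
  least $D-\sum_g\sigma_g$ letters~$b$.

  Let $i\ge1$, let $q$ be a full cell of $t_i$ in the window of block~$g$,
  and let $z$ be the image of its~$b$. Then $p_i(z)=q$, so
  $p_0(z)=q+y_i(z)-y_0(z)\in[q-e,q+M+e]$. Since $e<M$, we can
  apply~\eqref{eq-zone} and obtain
  \begin{equation}\label{eq-super}
    q+y_i^{g-1}-e\le p_0(z)\le q+y_i^g\le q+M+e.
  \end{equation}
  We use this to check the conditions of the claim. The holes of an
  $\op{up}$ or $\op{down}$ block form the interval $[m_g,m_g+M-1]$.
  \begin{enumerate}
  \item[(a)] For $\op{up}(i)$, all cells of $t_i$ in
    $[m_g+e,\,m_g+M-1-y_i^g]$ are full, and by~\eqref{eq-super} their
    $b$'s are charged to~$g$. There are at least $M-y_i^g-e$ of them, so
    $\sigma_g\le y_i^g+e$.
  \item[(b)] For $\op{down}(i)$, the same is true of the cells in
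    $[m_g-y_i^{g-1}+e,\,m_g-1-e]$. There are at least $y_i^{g-1}-2e$ of
    them, so $\sigma_g\le M-y_i^{g-1}+2e$.
  \item[(c)] For a test we have $\sigma_g\le|U_g|\le1$, which also settles
    disabled tests. Suppose the test is not disabled, $e=0$,
    $y^{g-1}=y^g$, and $y_i^g\notin B_i$ for some~$i$. Then cell
    $m_g-y_i^g$ of $t_i$ is full, and by~\eqref{eq-super} its $b$ has
    $p_0(z)=m_g$. This letter is charged to~$g$, so $\sigma_g\le0$.
  \end{enumerate}
  By the claim, the weight of $w$ is at least
  \[
    W(D+e)+D-K-\val(\Pi)-2Ge=c'-\val(\Pi).\qedhere
  \]
\end{proof}

\section{Complete Problems over the Binary Alphabet}
\label{sec-complete}

Combining the two preceding sections gives the simulation announced in
the introduction.

\begin{theorem}\label{thm-sim}
  From a number $k\ge1$ and a Boolean program with $S$ variables and $T$
  instructions one can compute an instance of \Lang{binary-lcs} and an
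  instance of \Lang{binary-scs}, each of which is positive if, and only
  if, the program is satisfiable. Each has $k+2$ strings. The length of
  the strings and the time of the computation are at most
  $2^{S/k}(S+T+k)^{O(1)}$, and the space is $O(S/k+\log(S+T+k))$. The
  hidden constants are absolute.
\end{theorem}

\begin{proof}
  Compute $\Pi$ and $p$ by Lemma~\ref{lem-counter} and apply
  Theorem~\ref{thm-strings} with $r=k+1$. The instances are
  $(\mathcal S,c+p)$ and $(\mathcal T,c'-p)$. To respect the space bound,
  entries of $\Pi$ are recomputed when they are needed, in time
  $(S+T+k)^{O(1)}$ each.
\end{proof}

\paragraph{The Number of Strings as the Parameter.}

Our main result follows by choosing $k$ so that each counter stores
logarithmically many bits.

\begin{theorem}\label{thm-xnlp}
  The problems $\PLang{binary-lcs}$ and $\PLang{binary-scs}$ are complete
  for $\Class{XNLP}=\Class N[f\operatorname{poly},f\log]$ under
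  para-L-reductions.
\end{theorem}

\begin{proof}
  For containment, we may assume that $\ell$ is at most the total length
  of the strings. A machine guesses the solution letter by letter and
  keeps one pointer per string and a counter for the length. On inputs of
  length $n$ with $k$ strings this takes polynomial time and space
  $O(k\log n)$.

  For hardness, let $(Q,\kappa)\in\Class{XNLP}$. By the standard tape
  reduction, $Q$ is accepted by a machine with one binary work tape in
  time $t=k\,n^{O(1)}$ and space $s=k\lceil\log_2n\rceil$, where
  $n=|x|\ge2$ and $k=f(\kappa(x))\ge1$ for a computable~$f$. The reduction
  computes~$k$, forms the Boolean program of Lemma~\ref{lem-boolean}, and
  applies Theorem~\ref{thm-sim}. The program has size $(kn)^{O(1)}$ and
  satisfies $S/k=O(\log n+\log k)$. Once $k$ is known, the reduction
  therefore needs space $O(\log n+\log k)$. The new parameter is $k+2$.
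\end{proof}

In particular, both binary problems are $\Class W[t]$-hard for every~$t$
under fpt-reductions, as all $\Class{XNLP}$-hard problems
are~\cite{BGNS}. Pilipczuk and Wrochna~\cite{PW} conjecture that no
algorithm solves \Lang{lcs} in time $n^{f(k)}$ and space
$f(k)\,n^{O(1)}$. By the theorem, this conjecture is equivalent to its
restriction to binary strings.

\paragraph{A Constant Number of Strings.}

Stockhusen and Tantau~\cite{ST} prove that \Lang{lcs} is
$\Class{NL}$-complete for four strings in which no letter repeats, and
they state without proof that three such strings suffice. These
instances necessarily have large alphabets. Three strings also suffice
for the smallest nontrivial alphabet.

\begin{theorem}\label{thm-nl}
  For every fixed $k\ge3$, the restrictions of \Lang{binary-lcs} and
  \Lang{binary-scs} to $k$ strings are $\Class{NL}$-complete under
  logspace reductions.
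\end{theorem}

\begin{proof}
  The pointer algorithm shows containment. For hardness,
  Lemma~\ref{lem-boolean} turns an $\Class{NL}$-computation into a Boolean
  program of polynomial size with $O(\log n)$ variables. Apply
  Theorem~\ref{thm-sim} with $k-2$ in place of~$k$.
\end{proof}

\paragraph{The Exponent of the Running Time.}

Let $\theta\in[0,1]\subseteq\mathbb R$ be the infimum of all real
$\alpha\ge0$ such that 3-\Lang{sat}, given with a path decomposition of
width $\mathit{pw}$ of the primal graph, can be solved in time
$2^{\alpha\cdot\mathit{pw}}n^{O(1)}$. The \emph{primal pathwidth
SETH}~\cite{Lampis} asserts $\theta=1$. By the translations in
Section~\ref{sec-programs}, we get the same constant from Boolean
programs and running times $2^{\alpha S}(S+T)^{O(1)}$. For a string
problem~$P$, let $\gamma_P(k)$ be the infimum of all $\gamma\ge1$ such
that $P$ can be solved in time $O(N^\gamma)$ on $k$ strings of length at
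most~$N$. Letters are given as numbers in $[1,kN]$.

\begin{theorem}\label{thm-exp}
  Let $P$ be any of \Lang{lcs}, \Lang{scs}, \Lang{binary-lcs}, and
  \Lang{binary-scs}. Then $\gamma_P(k)\ge(k-2)\,\theta$ for all $k\ge3$,
  and
  \[
    \lim_{k\to\infty}\frac{\gamma_P(k)}{k}=\theta.
  \]
\end{theorem}

\begin{proof}
  Suppose $P$ can be solved in time $O(N^\gamma)$ on $k\ge3$ strings, with
  $\gamma\ge1$. By Theorem~\ref{thm-sim}, applied with $k-2$, we can then
  decide Boolean programs in time $2^{\gamma S/(k-2)}(S+T)^{O(1)}$. Hence
  $\theta\le\gamma/(k-2)$.

  Conversely, let $\alpha>\theta$. By the second part of
  Lemma~\ref{lem-boolean}, for each fixed $k$ the problem $P$ can be solved
  in time $O(N^{\alpha k+d})$, where $d\ge1$ depends on $\alpha$ but not
  on~$k$. Thus $\limsup_k\gamma_P(k)/k\le\alpha$.
\end{proof}

The theorem is unconditional. It shows that an algorithm with running
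time $O(N^{k-2-\varepsilon})$ for a single $k\ge3$ and the binary alphabet
would give running time $O(N^{(1-\delta)k})$, with a fixed $\delta>0$, for
all large~$k$, all alphabets, and both problems. Note also that for
$k\ge2$ the number of strings in Theorem~\ref{thm-sim} cannot be lowered
from $k+2$ to $k-1$ unless the primal pathwidth SETH fails, since
dynamic programming would then give $\theta\le(k-1)/k$.

\paragraph{Exact Alphabet Reduction.}

So far the points of a counter program served only to express
assertions. If we use them to count matched letters, we can reduce the
alphabet without changing the number of strings, even when there are
only two.

\begin{theorem}\label{thm-alphabet}
  Let $k\ge2$ and $n,L\ge1$, and let $\Sigma$ be an alphabet whose letters
  are $L$-bit words. There are numbers $N=O(n^5(k+L)^4)$ and $C$ and maps
  $E_0,\dots,E_{k-1}\colon\Sigma^n\to\{a,b\}^N$ such that
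  \[
    \lcs\bigl(E_0(w_0),\dots,E_{k-1}(w_{k-1})\bigr)
    =C+\lcs(w_0,\dots,w_{k-1})
  \]
  for all $w_0,\dots,w_{k-1}\in\Sigma^n$. The numbers and the maps are
  computable in space $O(\log(knL))$.
\end{theorem}

\begin{proof}
  \emph{The program.}
  We use $r=k-1$ counters of range $M=2n$. The value $x_i=2j-1$ points at
  the letter $w_i[j]$, and even values point between letters. For each
  $p=1,\dots,n$ the program $\Pi$ has the following round.
  \begin{enumerate}
  \item Execute $\op{inc}(1),\dots,\op{inc}(r)$.
  \item For each $h\in[1,L]$ and $\beta\in\{0,1\}$, execute the test with
    $B_i=\{2j-1\mid\text{bit $h$ of $w_i[j]$ is $\beta$}\}$. It is
    disabled unless bit $h$ of $w_0[p]$ is~$\beta$. Then test $L-1$ times
    whether all counters are even.
  \item Execute $\op{inc}(1),\dots,\op{inc}(r)$ and test once whether all
    counters are even.
  \end{enumerate}
  Step~2 scores $L$ points if all counters point at the letter $w_0[p]$. In
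  every other case it scores at most $L-1$ points, with equality if all
  counters are even. So a round scores at most $L+1$ points. In a round
  that does, all counters point at the letter $w_0[p]$ and then strictly
  increase in step~3. These rounds therefore spell a common subsequence.
  Conversely, a run starting from zero can follow any common subsequence.
  It scores $L+1$ points in the rounds of the matched letters and, by
  resting at even values, $L$ points in all others. Hence
  $\val(\Pi)=nL+\lcs(w_0,\dots,w_r)$.

  \medskip\emph{The encodings.}
  The program has $O(n(k+L))$ instructions. Apply the construction of
  Theorem~\ref{thm-strings} and let $C=c+nL$. This number depends only on
  $k$, $n$, and~$L$. Given these, $s_0$ depends only on which tests are
  disabled, that is, on~$w_0$. For $i\ge1$, the string $s_i$ depends only on
  the sets~$B_i$, that is, on~$w_i$.

  For fixed $p$ and~$h$, the two sets $B_i$ have $n$ elements together, and
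  all counters have equally many locks. Thus
  $\varphi(s_1),\dots,\varphi(s_r)$ have a common length $N$ that does not
  depend on the input words. Let $E_i(w_i)=\varphi(s_i)$ for $i\ge1$.
  Since $|\varphi(s_0)|\le WD+GM<W(D+M)\le N$, we can define $E_0(w_0)$ by
  appending $b$'s to $\varphi(s_0)$ until its length is~$N$.

  \medskip\emph{The padding is harmless.}
  Append the same $b$'s to~$s_0$ and consider a common subsequence that
  uses one of them. Let the first such letter be matched in cell $q$
  of~$s_1$. All full cells of $s_1$ have numbers at most $m_G+2M=D-6M$. So
  $D-q\ge6M$, and the subsequence has at most $q$ letters~$a$, at most $GM$
  letters $b$ before the padding, and at most $D-q$ letters in the padding.
  Its weight is at most
  \[
    WD-(W-1)(D-q)+GM\le WD\le c.
  \]
  By Lemma~\ref{lem-weight}, the padding does not change the optimum.
\end{proof}

For $k=2$, the insertion--deletion distance of $E_0(w_0)$ and $E_1(w_1)$
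equals that of $w_0$ and $w_1$ plus the fixed number $2(N-C-n)$. This is
an embedding of the kind constructed in~\cite{BDGK}, with polynomial
length in place of $n^{O(\log n)}$.

\section{Conclusion}

Restricting the alphabet does not lower the parameterized complexity of
the longest common subsequence problem or of the shortest common
supersequence problem. Over two letters both are complete for
$\Class{XNLP}$, and the leading coefficient of their time exponent is the
same as for unbounded alphabets.

For a fixed number of strings our results leave three questions open.
First, we do not know whether two strings suffice for
$\Class{NL}$-hardness. This case is a longest path problem in a planar
acyclic graph, and our simulation needs a second counter as a buffer.
Second, under the primal pathwidth SETH we only locate the exponent for
$k$ binary strings between $k-2$ and~$k$. Third, the alphabet reduction of
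Theorem~\ref{thm-alphabet} has length far from linear. A reduction
running in time $n^{1+o(1)}$ would show that the binary and the general
problem have the same exponent for every single~$k$.

\end{document}
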